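# A short proof of the Agranovsky–Koldobsky–Ryabogin–Yaskin characterization of ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agranovsky, Koldobsky, Ryabogin and Yaskin characterized ellipsoids in even dimensions by the algebraic form of their section function, and equivalently by the polynomiality of its Hilbert transform. We give a short elementary proof. The square of a high derivative of the Cauchy transform of the section function is rational, with poles at the two support values. By Gauss's lemma its denominator depends polynomially on the direction. Two coefficients of this denominator then identify the ellipsoid.

## 1. Introduction

Let $K\subset\mathbb R^n$, $n\ge2$, be a convex body, that is, a compact convex set with nonempty interior. For $\xi\in\mathbb R^n\setminus\{0\}$ put
$$a=a(\xi)=\min_{x\in K}x\cdot\xi,\qquad b=b(\xi)=\max_{x\in K}x\cdot\xi,\qquad \omega(t)=\sqrt{(b-t)(t-a)}.$$
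The section function
$$A(\xi,t)=|\xi|^{-1}\operatorname{vol}_{n-1}\big(K\cap\{x\cdot\xi=t\}\big)$$
is the density of the image of Lebesgue measure on $K$ under $x\mapsto x\cdot\xi$. As a function of $t$, it is bounded and continuous on $(a,b)$ and zero outside $[a,b]$. The Hilbert transform, taken in $t$, is
$$\mathcal Hf(t)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(s)}{t-s}\,ds .$$

**Theorem 1** (Agranovsky, Koldobsky, Ryabogin, Yaskin [1]). *Let $n$ be even and let $K$ have $C^\infty$ boundary. The following are equivalent, where the identities are required for $\xi\in S^{n-1}$ and $a<t<b$.*

*(i) $A(\xi,t)=\sqrt{q(\xi,t)}\,P(\xi,t)$, where $P$ and $q$ are continuous in $\xi$ and polynomial in $t$, $\deg_tq=2$, and $q>0$ on $(a,b)$.*

*(ii) $A(\xi,t)=P(\xi,t)/\sqrt{q(\xi,t)}$, with $P$ and $q$ of the same kind.*

*(iii) $\mathcal HA(\xi,t)=\sum_{j=0}^N\beta_j(\xi)t^j$ for some $N$ and some continuous functions $\beta_j$.*

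*(iv) $K$ is an ellipsoid.*

### Previous work

Theorem 1 is the even-dimensional analog of a theorem of Koldobsky, Merkurjev and Yaskin [7]: if $K$ is smooth and $A$ is polynomial in $t$, then $n$ is odd and $K$ is an ellipsoid. Agranovsky [2] proved that result under a degree restriction. Yaskin [10] removed the smoothness assumption, and Boman [4] gave another proof.

The only proof of Theorem 1 that we know is the original one. It computes the distributional Fourier transform in $\xi$ of the fractional derivatives of $\mathcal HA$, by means of a regularization, and continues the formula analytically in the order of the derivative. This shows that certain combinations of powers of the Minkowski functional are polynomials. The proof then invokes the algebraic argument of [7, Theorem 3.7].

Later related results have different hypotheses. Agranovsky [3] treats bodies for which a power of $A$ is polynomial in $t$, but assumes algebraic dependence on $\xi$ or a semialgebraic boundary. Shan's solution [8] of Arnold's problem for smooth convex bodies concerns odd dimensions and uses [7].

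### What is new

Call $\xi\ne0$ *good* if $\omega(t)A(\xi,t)$ is a polynomial in $t$ on $(a,b)$. This depends only on the direction of $\xi$. Our contribution is a direct proof of the following statement.

**Theorem 2.** *If almost every $\xi$ is good, then the convex body $K$ is an ellipsoid.*

No smoothness, continuity in $\xi$, or uniform degree bound is assumed. The proof uses one elementary integral, linear algebra, and unique factorization of polynomials. It replaces both the distribution theory of [1] and the argument imported from [7]. Theorem 1 follows by two standard observations, proved in Section 4. No result of [1] or [7] is used.

The use of moments in this subject is due to Agranovsky [2] and Boman [4]. From Boman we also borrow the ideas of differentiating a polynomial away and of studying a Hankel system. His theorem requires a Radon transform supported on the tangent hyperplanes, which differentiating $A$ does not produce here. We instead differentiate the Cauchy transform of $A$ and then square it.

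## 2. Fatou's lemma on rational series

Let $R=\mathbb R[\xi_1,\dots,\xi_n]$. A set is *non-null* if it does not have Lebesgue measure zero. A polynomial that vanishes on a non-null subset of $\mathbb R^n$ is zero.

The next lemma combines Kronecker's rationality criterion with Fatou's lemma [6], with $R$ in place of $\mathbb Z$; see [5] for general rings. We include the classical argument.

**Lemma 3.** *Let $\Phi=\sum_{k\ge1}c_kz^{-k}$ with $c_k\in R$. Suppose that $\Phi(\xi,\cdot)$ is the expansion at infinity of a rational function for every $\xi$ in a non-null set. Then $V\Phi=U$ for some $U,V\in R[z]$ such that $V$ is monic in $z$ and, for almost every $\xi$, the polynomials $U(\xi,\cdot)$ and $V(\xi,\cdot)$ have no common complex root.*

*Proof.* For $V=\sum_{j=0}^dv_jz^j$, the product $V\Phi$ is a polynomial in $z$ exactly when
$$\sum_{j=0}^dc_{k+j}v_j=0\qquad(k\ge1).$$
For some $d$, this system has a nonzero solution at every $\xi$ in a non-null set. Its minors of order $d+1$ vanish on that set, hence identically. So it has a nonzero solution over the fraction field of $R$. Clearing denominators and cancelling common factors, we get $V\Phi=U$ with $U,V$ coprime in $R[z]$ and $V\neq0$.

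By Gauss's lemma, $U$ and $V$ remain coprime over the fraction field. Hence
$$SU+TV=r\qquad\text{for some } S,T\in R[z],\quad r\in R\setminus\{0\}.$$
In particular, there is no common root when $r(\xi)\ne0$.

This identity also reads $V\Psi=r$, where $\Psi=S\Phi+T$ lies in the ring $R((1/z))$ of formal Laurent series. A prime $p\in R$ stays prime in this ring, because $(R/p)((1/z))$ is an integral domain. It cannot divide $V$, since it would then divide $U=V\Phi$ as well. So the prime factors of $r$ can be cancelled from $\Psi$ one at a time, leaving $V\Psi_1=1$ with $\Psi_1\in R((1/z))$.

Comparing highest powers of $z$ shows that the leading coefficient of $V$ is a unit of $R$, that is, a nonzero constant. Divide $U$ and $V$ by it. ∎

## 3. Proof of Theorem 2

For $z\in\mathbb C\setminus[a,b]$ let
$$F(\xi,z)=\int_K\frac{dx}{z-x\cdot\xi}=\int_a^b\frac{A(\xi,t)}{z-t}\,dt .$$
For large $|z|$,
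$$F(\xi,z)=\sum_{k\ge0}z^{-k-1}\int_K(x\cdot\xi)^k\,dx, \tag{1}$$
and the coefficients of this series are polynomials in $\xi$.

**Step 1: a rational function.** Let $\xi$ be good, so that $A=P_\xi/\omega$ on $(a,b)$ with $P_\xi$ a polynomial. For $z>b$ we have the elementary integral
$$\int_a^b\frac{dt}{(z-t)\,\omega(t)}=\frac{\pi}{\sqrt{(z-a)(z-b)}}.$$
Therefore
$$F(\xi,z)=\frac{\pi P_\xi(z)}{\sqrt{(z-a)(z-b)}}-\int_a^b\frac{P_\xi(z)-P_\xi(t)}{z-t}\,\frac{dt}{\omega(t)}. \tag{2}$$
The last integral is a polynomial in $z$ of degree less than $\deg P_\xi$.

Choose $m$ such that $\deg P_\xi<m$ on a non-null set of good $\xi$, and put
$$\Phi=(\partial_z^mF)^2 .$$
For $\xi$ in that set, (2) shows that $\partial_z^mF$ is a rational function of $z$ divided by $\sqrt{(z-a)(z-b)}$. Thus $\Phi(\xi,\cdot)$ is rational.

By (1), Lemma 3 applies and gives $V\Phi=U$. The degree $d$ of $V$ in $z$ is positive, because $\Phi=(m!\operatorname{vol}K)^2z^{-2m-2}+\cdots$ is not a polynomial.

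**Step 2: its denominator.** For every good $\xi$, whatever the degree of $P_\xi$, formula (2) continues $\Phi(\xi,\cdot)$ analytically along every path in $\mathbb C\setminus\{a,b\}$. The identity $V\Phi=U$ persists, so a root of $V(\xi,\cdot)$ other than $a,b$ would also be a root of $U(\xi,\cdot)$. Hence, for almost every $\xi$,
$$V(\xi,z)=(z-a)^\mu(z-b)^\nu,\qquad \mu+\nu=d, \tag{3}$$
with nonnegative integers $\mu,\nu$.

These integers do not depend on $\xi$. To see this, let $\sigma_j(\xi)$ be the sum of the $j$-th powers of the roots of $V(\xi,\cdot)$, counted with multiplicity. Since $V$ is monic, $\sigma_j$ is a polynomial in its coefficients, so $\sigma_j\in R$. By (3),
$$\mu=\frac{d\,b-\sigma_1}{b-a}.$$
The right side is continuous on the connected set $\mathbb R^n\setminus\{0\}$ and is an integer on a dense subset. It is therefore constant. By continuity, (3) holds for all $\xi\neq0$ with fixed $\mu,\nu$.

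**Step 3: the ellipsoid.** The polynomials
$$\sigma_1=\mu a+\nu b,\qquad \sigma_2=\mu a^2+\nu b^2$$
are positively homogeneous of degrees $1$ and $2$. So they are a linear form and a quadratic form. Since $a(-\xi)=-b(\xi)$,
$$0=\sigma_1(\xi)+\sigma_1(-\xi)=(\nu-\mu)(b-a),$$
and $\mu=\nu=d/2$. Consequently
$$\frac{a+b}2=\frac{\sigma_1}d,\qquad \Big(\frac{b-a}2\Big)^2=\frac{\sigma_2}d-\frac{\sigma_1^2}{d^2}.$$
The first expression equals $y\cdot\xi$ for some $y\in\mathbb R^n$. The second is a positive definite quadratic form, so it equals $|M\xi|^2$ for a symmetric invertible matrix $M$.

The support function of $K$ is thus $b(\xi)=y\cdot\xi+|M\xi|$. Hence $K=y+MB^n$, where $B^n$ is the unit ball. ∎

## 4. Proof of Theorem 1

We first recall the classical reduction of the finite Hilbert transform to conjugate Fourier series (compare [9, §4.3]).

**Lemma 4.** *Let $f$ be bounded and continuous on $(a,b)$ and zero outside $[a,b]$. Then $\mathcal Hf$ is a polynomial on $(a,b)$ if and only if $f/\omega$ is.*

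*Proof.* Since $\mathcal H$ commutes with increasing affine changes of variable, assume $(a,b)=(-1,1)$. Let $g$ be the odd $2\pi$-periodic function equal to $f(\cos\theta)$ on $(0,\pi)$, and write $g=\sum_{k\ge1}\alpha_k\sin k\theta$ in $L^2$.

Substitute $s=\cos\varphi$ in the definition of $\mathcal H$. This preserves the principal value because $f$ is bounded. The identity
$$\frac{2\sin\varphi}{\cos\theta-\cos\varphi}=\cot\frac{\varphi-\theta}2+\cot\frac{\varphi+\theta}2$$
gives, for $0<\theta<\pi$,
$$\mathcal Hf(\cos\theta)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}g(\varphi)\cot\frac{\varphi-\theta}2\,d\varphi=\sum_{k\ge1}\alpha_k\cos k\theta .$$
The last equality is the standard formula for the conjugate function [11, Ch. IV]. It holds in $L^2$, and at every point if the sum is finite.

Finite cosine sums are exactly the polynomials in $\cos\theta$. Finite sine sums are exactly $\sin\theta$ times such polynomials. So both conditions say that only finitely many $\alpha_k$ are nonzero. ∎

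**(iii) ⇒ (iv).** By Lemma 4, $A/\omega$ is a polynomial in $t$, hence so is $\omega A$. Apply Theorem 2.

**(iv) ⇒ (i) and (iii).** Put $u=(2t-a-b)/(b-a)$. Since $K$ is an affine image of a ball,
$$A(\xi,t)=\frac{\gamma}{b-a}\,(1-u^2)^{(n-1)/2}\qquad(a<t<b), \tag{4}$$
where $\gamma>0$ depends only on $K$. As $n$ is even, this gives (i) with $q=1-u^2$. By Lemma 4, $\mathcal HA=\gamma(b-a)^{-1}Q(u)$ on $(a,b)$, with a polynomial $Q$ that depends only on $n$. This gives (iii).

**(i) ⇒ (ii).** Write $\sqrt q\,P=qP/\sqrt q$.

**(ii) ⇒ (iv).** We use the parity observation of [1, 2]. By Sard's theorem, for almost every $\xi\in S^{n-1}$ both $\xi$ and $-\xi$ are regular values of the Gauss map of $\partial K$. Fix such a $\xi$.

At a point of $K$ where $x\cdot\xi=b$, the principal curvatures are positive, so $\partial K$ lies locally between two tangent paraboloids. By convexity, the section at a level $t$ just below $b$ contains, and is contained in, $(n-1)$-dimensional balls with radii comparable to $\sqrt{b-t}$. Thus
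$$A(\xi,t)^2\asymp(b-t)^{n-1}\qquad(t\uparrow b).$$
In the identity $qA^2=P^2$, the right side vanishes to even order at $b$, while $n-1$ is odd. Hence $q(\xi,b)=0$, and likewise $q(\xi,a)=0$. So $q(\xi,\cdot)$ is a positive multiple of $\omega^2$, and $\xi$ is good. Apply Theorem 2.

This completes the proof of Theorem 1. ∎

## 5. By-products

These remarks are not needed for Theorem 1.

**Weaker regularity.** Smoothness was used only in (ii) ⇒ (iv), where a $C^2$ boundary suffices. An arbitrary convex body in $\mathbb R^n$, $n\ge2$, is an ellipsoid as soon as $\mathcal HA(\xi,\cdot)$ is a polynomial on $(a,b)$ for almost every $\xi$, with no bound on the degrees. Formula (4) and Lemma 4 then force $n$ to be even.

**The odd-dimensional theorem.** Suppose instead that $A=P_\xi$ is a polynomial on $(a,b)$ for almost every $\xi$. In place of (2), $F$ equals $P_\xi(z)\log\frac{z-a}{z-b}$ plus a polynomial. So $\partial_z^mF$ is rational when $m>\deg P_\xi$, and Section 3 applies unchanged. Thus $K$ is an ellipsoid, and $n$ is odd by (4). This recovers the theorem of [7], in the form without smoothness due to [10].

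**A non-null set of directions suffices.** Suppose only that the good $\xi$ form a non-null set, and take $m\ge n$ in Step 1. As in Step 2, $V(\xi,\cdot)$ has at most two distinct roots for $\xi$ in a non-null set. By Vandermonde's determinant, the number of distinct roots is the rank of $(\sigma_{i+j}(\xi))_{i,j\ge0}$. The $3\times3$ minors of this matrix therefore vanish identically, and there are at most two distinct roots for every $\xi$.

Now fix any $\xi\ne0$ and a point $x_0\in K$ with $x_0\cdot\xi=b$. For $0<\varepsilon<1$, integrating only over $x_0+\varepsilon(K-x_0)$ gives
$$|\partial_z^mF(\xi,b+\varepsilon)|=m!\int_K\frac{dx}{(b+\varepsilon-x\cdot\xi)^{m+1}}\ge C\varepsilon^{n-m-1},$$
with $C>0$ independent of $\varepsilon$. So $\Phi$ is unbounded near $b$, which forces $V(\xi,b)=0$. Likewise $V(\xi,a)=0$.

Hence (3) holds for every $\xi\ne0$, and the proof ends as before. In Theorem 1 it is therefore enough to assume (i), (ii) or (iii) on a set of directions of positive measure.

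## References

[1] M. Agranovsky, A. Koldobsky, D. Ryabogin, V. Yaskin, *An analog of polynomially integrable bodies in even-dimensional spaces*, arXiv:2211.12693.

[2] M. Agranovsky, *On polynomially integrable domains in Euclidean spaces*, in: Complex Analysis and Dynamical Systems, Birkhäuser, 2018, 1–21.

[3] M. Agranovsky, *Convex bodies with algebraic section volume functions*, arXiv:2409.19373.

[4] J. Boman, *A hypersurface containing the support of a Radon transform must be an ellipsoid. I: The symmetric case*, J. Geom. Anal. 31 (2021), 2726–2741; *II: The general case*, J. Inverse Ill-Posed Probl. 29 (2021), 351–367.

[5] J.-L. Chabert, *Anneaux de Fatou*, Publ. Sém. Math. Inform. Rennes (1972), fasc. 4, exp. 8, 1–13.

[6] P. Fatou, *Séries trigonométriques et séries de Taylor*, Acta Math. 30 (1906), 335–400.

[7] A. Koldobsky, A. Merkurjev, V. Yaskin, *On polynomially integrable convex bodies*, Adv. Math. 320 (2017), 876–886.

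[8] J. Shan, *Algebraically integrable smooth convex bodies*, arXiv:2610.19660.

[9] F. G. Tricomi, *Integral Equations*, Interscience, 1957.

[10] V. Yaskin, *An extension of polynomial integrability to dual quermassintegrals*, Int. Math. Res. Not. 2020, no. 13; arXiv:1803.00199.

[11] A. Zygmund, *Trigonometric Series*, Vol. I, 2nd ed., Cambridge University Press, 1959.
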